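\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spn}{span}
\setlist[enumerate]{label=(\arabic*),leftmargin=2.1em}
\title[Euler characteristic of convex projective four-manifolds]{Positivity of the Euler characteristic\\of convex projective four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
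\begin{document}
\begin{abstract}
We prove that a closed properly convex real projective four-manifold has positive Euler characteristic if and only if its universal cover is irreducible. This answers a question of Bucher, Francaviglia and Rago in dimension four, with no assumption on the boundary of the domain or on the fundamental group. It follows that the simplicial volume of such a manifold is either zero or at least $2/3$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By the Gauss--Bonnet theorem, a closed hyperbolic four-manifold has positive Euler characteristic. One would like to know whether this survives when the ellipsoid is replaced by another convex domain. No curvature integrand with a sign is known in that generality. Moreover, the fundamental group may contain $\mathbb Z^3$, or the product of $\mathbb Z$ and a surface group \cite{Ben06,BV}.

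Bucher, Francaviglia and Rago asked whether irreducibility of the domain forces two invariants to be nonzero: the simplicial volume \cite[Question~1.4]{BFR} and, for nonsymmetric domains of even dimension, the Euler characteristic \cite[Question~1.3]{BFR}. They showed that the second property implies the first. Tamburelli \cite{TamB} has answered the question on simplicial volume. Here we answer the question on the Euler characteristic in its first open dimension.

A \emph{closed convex projective four-manifold} is a compact quotient $M=\Gamma\backslash\Omega$, where $\Omega\subset\RP^4$ is open, convex and bounded in an affine chart, and $\Gamma$ is a discrete torsion-free group of projective automorphisms of $\Omega$. Let $C\subset\R^5$ be a convex cone over $\Omega$. We call $\Omega$, or $M$, \emph{irreducible} if $C$ is not the direct sum of two cones of smaller dimension.

\begin{mainresult}\label{thm:main}
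Let $M=\Gamma\backslash\Omega$ be a closed convex projective four-manifold. Then $\chi(M)>0$ if $\Omega$ is irreducible, and $\chi(M)=0$ otherwise.
\end{mainresult}

We do not assume that $\Gamma$ is hyperbolic or relatively hyperbolic, and the flats of $\Omega$ are allowed to cross. We do not settle the question in dimensions six and higher. There a proof has to account for symmetric exceptions: quotients of $\mathrm{SL}_3(\mathbb C)/\mathrm{SU}(3)$ are irreducible, eight-dimensional, and have $\chi=0$.

The lower bound for the simplicial volume $\|M\|$ in \cite{TamB} depends on the domain. Theorem~\ref{thm:main} gives a universal one.

\begin{maincorollary}\label{cor:gap}
A closed convex projective four-manifold $M$ satisfies $\chi(M)=0$ if and only if $\|M\|=0$. If $M$ is irreducible, then $\|M\|\geq 2/3$.
\end{maincorollary}

\begin{maincorollary}\label{cor:geography}
The Euler characteristics of closed orientable irreducible convex projective four-manifolds are exactly the positive even integers. A connected $k$-sheeted cover of such a manifold has $b_2\geq2k-2$ and does not fibre over the circle.
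\end{maincorollary}

Our main tool is the $L^2$-cohomology $H^*_w$ of $\Omega$ with coefficients in $\Lambda^2(\R^5)^*$ and a weight $w$. The admissible weights, defined in Section~\ref{sec:weights}, form a large class, and they need not be invariant under $\Gamma$.

\begin{mainresult}\label{thm:weights}
Let $M=\Gamma\backslash\Omega$ be a closed convex projective four-manifold and $w$ an admissible weight. Then $H^q_w=0$ for $q\neq2$. Moreover $\chi(M)\geq0$, and $\chi(M)=0$ if and only if $H^2_w=0$.
\end{mainresult}

\subsection*{Related work}
The inequality $\chi(M)\geq0$ is not new. Tamburelli \cite{TamA} proved it by identifying a positive multiple of $\chi(M)$ with the dimension of a cohomology group with flat coefficients. It also follows from the four-dimensional Singer conjecture, announced in \cite{OAI}. Theorem~\ref{thm:weights} recovers the inequality in a form that can be localized at infinity. Riolo, Seppi and Slavich \cite{RSS} realized every positive even integer as an Euler characteristic, by gluing hyperbolic pieces along tori.

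The analytic method comes from complex geometry. Our basic estimate is of the type introduced by Donnelly--Fefferman \cite{DF}, see also Gromov \cite{Gro}, and the change of weight follows Berndtsson--Charpentier \cite{BC}. Vanishing theorems of Kodaira--Nakano type on Hessian manifolds are due to Shima \cite{Shi} and Akagawa \cite{Aka}.

The nonvanishing arguments are modelled on the rigidity theory of polytopes, with $H^2_w$ in the role of the space of self-stresses. Kalai \cite{Kal} produced stresses from missing faces and induced cycles, and Adiprasito--Nevo--Samper \cite{ANS} produced them from the topology of subsets of the boundary. We use these works as a guide only. From \cite{TamB} we use one result in an essential way, the Cartan gap (Theorem~\ref{thm:cartan}).

\subsection*{Strategy of the proof}
The mechanism is visible already for surfaces. If a convex domain in $\RP^2$ is not a triangle, it has four boundary points $p_i$ with distinct tangent lines $\ell_i=0$, and there is a linear relation $\sum c_i\ell_i=0$. Join an interior point to each $p_i$ and label that ray by $c_i\ell_i$. This is a cycle with coefficients in $(\R^3)^*$, and it decays at infinity because $\ell_i(p_i)=0$. A chain bounding it assigns a constant covector to each of the four sectors, and these covectors cannot all vanish. Since a nonzero constant does not decay on a sector, the cycle bounds no decaying chain. For the triangle there is no such relation, and the quotient is a torus.

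In dimension four, the last step of this argument is replaced by a rigidity statement: a square-integrable closed one-form on a half-space of $\Omega$ has a unique decaying primitive. Hence such a form is exact on any union of half-spaces. A square-integrable two-cycle is therefore nontrivial as soon as it links a loop covered by half-spaces that avoid it.

We then suppose that $\Omega$ is irreducible and $\chi(M)=0$, and examine the faces of $\Omega$. If a hyperplane section is a cone over a domain other than a triangle, we take the cone over the cycle above. If a plane section is a triangle whose edges are exposed faces, we take that triangle. In each case Theorem~\ref{thm:weights} lets us adapt the weight to the cycle, and the Cartan gap makes the cycle square-integrable. This is a contradiction.

Once these sections are excluded, every boundary segment lies on a properly embedded tetrahedron. We collapse the half-spaces cut off by the tetrahedra and show that the $L^2$-complex is locally exact at every point of the collapsed boundary. Then $L^2$-cohomology equals compactly supported cohomology, which is nonzero in degree four. This contradicts Theorem~\ref{thm:weights}.

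\subsection*{Organization of the paper}
Section~\ref{sec:prelim} introduces norms, weights and smoothing operators. Section~\ref{sec:vanishing} proves Theorem~\ref{thm:weights}, and Section~\ref{sec:half} treats half-spaces. The two explicit cycles are built in Section~\ref{sec:cycles}. Section~\ref{sec:faces} analyses the remaining faces, and Section~\ref{sec:collapse} proves Theorem~\ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V=\R^5$, $E=\Lambda^2V^*$, and $M=\Gamma\backslash\Omega$ is a closed convex projective four-manifold. We write $a\lesssim b$ when $a\leq cb$ for a constant $c$ depending only on the data fixed in the statement at hand, and $a\asymp b$ when $a\lesssim b\lesssim a$. A \emph{$k$-face} is a closed face of $\overline\Omega$ of projective dimension $k$.

\subsection{Cones and norms}
We lift $\Gamma$ to matrices of determinant $\pm1$ preserving $C$. Then $\R_{>0}\Gamma$ acts cocompactly on $C$. Let $C^*$ be the open dual cone, put $\Omega^*=\PP(C^*)$, and fix $\ell_0\in C^*$.

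The cone $C$ contains a $\Gamma$-invariant hyperbolic affine sphere, with complete Blaschke metric $h$, and its conormal map is an equivariant diffeomorphism $\nu\colon\Omega\to\Omega^*$; see \cite[Lemma~1.1]{TamB}. So $\Gamma\backslash\Omega^*$ is a convex projective manifold diffeomorphic to $M$, and it is irreducible exactly when $M$ is. The position and conormal vectors have pairing one and tend to infinity at the boundary. Therefore
\begin{equation}\label{eq:incident}
 x_k\to y\in\partial\Omega,\quad \nu(x_k)\to\lambda\qquad\Longrightarrow\qquad\lambda(y)=0 .
\end{equation}

For a smooth positive function $u$ on an open cone, homogeneous of degree one, put $g_u=-D^2\log u$. At the point $x$, Euler's identity gives $g_u(x,\cdot)=d\log u$ and $g_u(x,x)=1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
 (d\log u)^2\leq g_u\qquad\text{whenever }g_u\geq0 .
\end{equation}
Let $w_\Omega$ be the homogeneous function of degree one that equals $1$ on the affine sphere. Then $g_\Omega:=g_{w_\Omega}=(d\log w_\Omega)^2+h$ is a complete metric on $C$, invariant under $\R_{>0}\Gamma$. We write $|\cdot|_x$ for the norms it induces at $x\in C$ on $V$, $V^*$ and their exterior powers.

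By cocompactness, $h$ is comparable to the Hilbert metric, and the unit ball of $|\cdot|_x$ is uniformly comparable to the order interval
\[
 I_x=(x-\overline C)\cap(\overline C-x).
\]
Consequently $\Vol(I_x)\asymp(\det g_\Omega)^{-1/2}$, and
\begin{equation}\label{eq:covectors}
 |\lambda|_x\asymp\lambda(x)\quad(\lambda\in\overline{C^*}),\qquad
 |\xi|_x\lesssim\ell_0(x)\quad(\xi\in V^*\text{ fixed}).
\end{equation}
In particular $\xi/\ell_0$ is a Lipschitz function on $(\Omega,h)$. If a fixed subspace $W$ is the common kernel of independent covectors $\xi_1,\dots,\xi_c$, then
\begin{equation}\label{eq:fubini}
 \Vol(I_x)\asymp|\xi_1\wedge\dots\wedge\xi_c|_x\,\Vol_W(I_x\cap W),
\end{equation}
because the corresponding identity holds for ellipsoids.

\subsection{The Cartan gap}
Let $s_1(x)\geq\dots\geq s_5(x)$ be the semiaxes of the unit ball of $|\cdot|_x$, measured in a fixed Euclidean structure.

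\begin{theorem}[{\cite[Proposition~3.6]{TamB}}]\label{thm:cartan}
If $\Omega$ is irreducible, there is $\delta\in(0,1/2]$ such that, for $x\in C$ and $1\leq k\leq4$,
\begin{equation}\label{eq:cartan}
 \prod_{i\leq k}\frac{s_i}{s_1}\ \prod_{i>k}\frac{s_5}{s_i}\ \lesssim\ \Big(\frac{s_5}{s_1}\Big)^{\delta}.
\end{equation}
\end{theorem}

The cited result is the logarithm of this inequality for the singular values of elements of $\Gamma$. By cocompactness, the $s_i(x)$ agree with the singular values of some element of $\R_{>0}\Gamma$ up to bounded factors.

\subsection{Weights}\label{sec:weights}
A smooth positive function $u$ on $C$, homogeneous of degree one, is \emph{tame} if $0\leq g_u\lesssim g_\Omega$. An \emph{admissible weight} is a finite product
\[
 w=\prod_i u_i^{\kappa_i},\qquad u_i\text{ tame},\qquad\sum_i\kappa_i=1,\qquad\sum_i|\kappa_i|<3 .
\]
A weight is \emph{standard} if it has the form $u^{\kappa}\ell_0^{1-\kappa}$, with $u$ tame and $0\leq\kappa<1$. By \eqref{eq:cs}, $\log(w/w_\Omega)$ is Lipschitz on $\Omega$ for every admissible $w$.

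\begin{lemma}\label{lem:tame}
If $\lambda_1,\dots,\lambda_k\in\overline{C^*}\setminus\{0\}$, then $u=(\sum_i\lambda_i^{-1})^{-1}$ is tame. The weight $w_\Omega$ is standard.
\end{lemma}

\begin{proof}
The function $-\log u=\log\sum_i e^{-\log\lambda_i}$ is convex, and its Hessian is at most $2\sum_i(d\log\lambda_i)^2$. This is $\lesssim g_\Omega$ by \eqref{eq:covectors}. For small $\eta>0$, the function $u=w_\Omega^{1+\eta}\ell_0^{-\eta}$ has $g_u=(1+\eta)g_\Omega-\eta(d\log\ell_0)^2\geq0$, so it is tame. Finally $w_\Omega=u^\kappa\ell_0^{1-\kappa}$ with $\kappa=1/(1+\eta)$.
\end{proof}

We pull an $E$-valued form $\alpha$ on $\Omega$ back to $C$ and put
\[
 |\alpha|_w^2=|\alpha|_x^2\;w(x)\,(\det g_\Omega)^{1/2}.
\]
The three factors are homogeneous of degrees $4$, $1$ and $-5$, so this is a function on $\Omega$. For a constant $e\in E$ we have
\begin{equation}\label{eq:constant}
 |e|_w^2\asymp\frac{|e|_x^2\,w(x)}{\Vol(I_x)} .
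\end{equation}
For $O\subset\Omega$ open, $L^2_w(O)$ is the space of forms with $\int_O|\alpha|_w^2\,d\Vol_h<\infty$. We let $H^*_w$ be the unreduced cohomology of the complex of forms $\alpha\in L^2_w(\Omega)$ with $d\alpha\in L^2_w(\Omega)$. The norm given by $w_\Omega$ is $\Gamma$-invariant, and for this weight we simply write $L^2$.

\subsection{Smoothing}\label{sec:smoothing}
For every small $\rho>0$ there are $\Gamma$-equivariant operators $\cR$, $\cK$ on $E$-valued currents such that
\begin{equation}\label{eq:homotopy}
 1-\cR=d\cK+\cK d .
\end{equation}
Their kernels are supported within distance $\rho$ of the diagonal, $\cR$ has a smooth kernel, and $\cK$ is pseudodifferential of order $-1$. To obtain them, let $G$ be the Green operator of the twisted de Rham complex of $M$. Cut off the kernel of $d^*G$ near the diagonal, lift the result to $\Omega$, and define $\cR$ by \eqref{eq:homotopy}. Both operators are bounded on every $L^2_w$, and
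\begin{equation}\label{eq:sup}
 |\cR\alpha|_w^2(x)\lesssim\int_{B(x,\rho)}|\alpha|_w^2\,d\Vol_h .
\end{equation}

\section{Weighted vanishing and the Euler characteristic}\label{sec:vanishing}

We state the basic estimate for a general cone, since it will be applied both to $C$ and to its half-spaces.

\begin{proposition}\label{prop:estimate}
Let $K\subset C$ be an open convex cone, and let $\tilde w$ and $w$ be smooth positive functions on $K$, homogeneous of degree one. Assume that $g=g_{\tilde w}$ is a complete Riemannian metric and that $\sigma:=\sup|d\log w|_g<3$. For an $E$-valued form $\alpha$ on $\PP(K)$, pulled back to $K$, put
\begin{equation}\label{eq:norm}
 \|\alpha\|^2=\int|\alpha|_g^2\,w\,\det g\,dx ,
\end{equation}
the integral being taken over a fundamental domain for a fixed nontrivial dilation. Then the associated $L^2$-complex is exact in every degree $q\neq2$, and all its differentials have closed range.
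\end{proposition}

\begin{proof}
We first work with compactly supported $E$-valued $q$-forms on $K$. For a positive function $m$, let $\|\beta\|_m^2=\int_K|\beta|_g^2\,m\det g\,dx$, let $d_m^*$ be the corresponding adjoint, and put
\[
 Q_m(\beta)=\big(\|d\beta\|_m^2+\|d_m^*\beta\|_m^2\big)^{1/2}.
\]
The complex manifold $\{z\in\mathbb C^5:z+\bar z\in K\}/i\mathbb Z^5$ carries the K\"ahler form $\omega=-i\partial\bar\partial\log\tilde w(z+\bar z)$. Its torus-invariant $(2,q)$-forms are the complexified $E$-valued $q$-forms on $K$. Under this identification $\bar\partial$ is $d$, and the volume form is a constant multiple of $\det g\,dx$. The trivial line bundle with metric $\tilde w^\tau$ has curvature $\tau\omega$. The Bochner--Kodaira--Nakano inequality \cite[Chapter~VII]{Dem} therefore gives
\begin{equation}\label{eq:nakano}
 Q_{\tilde w^\tau}(\beta)^2\geq\tau(q-3)\,\|\beta\|_{\tilde w^\tau}^2\qquad(\tau\in\R).
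\end{equation}

Write $w=e^{2\phi}\tilde w^\tau$ and $\beta=e^\phi\alpha$. Then $\|\alpha\|_w=\|\beta\|_{\tilde w^\tau}$, and
\[
 e^\phi d\alpha=d\beta-d\phi\wedge\beta,\qquad
 e^\phi d_w^*\alpha=d^*_{\tilde w^\tau}\beta-\iota_{\nabla\phi}\beta .
\]
Since $|d\phi\wedge\beta|^2+|\iota_{\nabla\phi}\beta|^2=|d\phi|^2|\beta|^2$, the triangle inequality and \eqref{eq:nakano} give
\[
 Q_w(\alpha)\geq\Big(\sqrt{\tau(q-3)}-\sup|d\phi|\Big)\|\alpha\|_w
 \qquad\text{if }\tau(q-3)\geq0 .
\]
The radial field is the $g$-gradient of $\log\tilde w$ and has length one. Hence
\[
 4|d\phi|^2=|d\log w|^2-2\tau+\tau^2 .
\]
For $q\leq1$ take $\tau=-3$. Then $4\tau(q-3)\geq24>\sigma^2+15\geq4|d\phi|^2$. For $q\geq4$ take $\tau=3$. Then $4\tau(q-3)\geq12>\sigma^2+3\geq4|d\phi|^2$. In both cases
\begin{equation}\label{eq:coercive}
 Q_w(\alpha)\gtrsim\|\alpha\|_w .
\end{equation}

Put $r=\log\tilde w$. The radial field is a unit Killing field dual to $dr$, so $(K,g)$ is the Riemannian product of $\R$ and a complete metric on $\PP(K)$. The fibre metric $|e|_g^2\,w(\det g)^{1/2}$ on $E$ does not depend on $r$. Let $\alpha$ be a compactly supported $q$-form on $\PP(K)$. Apply \eqref{eq:coercive} to $\eta(r)\alpha$ if $q\leq1$, and to $\eta(r)\,dr\wedge\alpha$ if $q\geq3$, where $\eta\in C_c^\infty(\R)$ and $\|\eta'\|_2/\|\eta\|_2\to0$. We obtain
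\[
 \|d\alpha\|^2+\|d^*\alpha\|^2\gtrsim\|\alpha\|^2\qquad(q\neq2).
\]
By completeness this extends to the intersection of the domains of $d$ and $d^*$. It then implies exactness in degree $q$, and that the differentials into and out of degree $q$ have closed range.
\end{proof}

The hypothesis on $\sigma$ is checked as follows. Suppose that $w=\prod u_i^{\kappa_i}$ with $g_{u_i}\geq0$, $\sum\kappa_i=1$ and $\sum|\kappa_i|<3$. We may assume that $w_\Omega$ is one of the $u_i$, possibly with exponent zero. Choose $a_i>0$ close to $|\kappa_i|/\sum_j|\kappa_j|$, so that $\sum a_i=1$ and $\sum\kappa_i^2/a_i<9$. Put $\tilde w=\prod u_i^{a_i}$. Then \eqref{eq:cs} and Cauchy--Schwarz give
\begin{equation}\label{eq:choice}
 g=\sum_i a_ig_{u_i},\qquad|d\log w|_g^2\leq\sum_i\frac{\kappa_i^2}{a_i}<9 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
If $w$ is admissible, the metric in \eqref{eq:choice} is comparable to $g_\Omega$. So it is complete, and \eqref{eq:norm} is equivalent to the norm of $L^2_w(\Omega)$. By Proposition~\ref{prop:estimate}, $H^q_w=0$ for $q\neq2$, and $H^2_w$ is isomorphic to the space of harmonic two-forms.

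For $w=w_\Omega$ the complex is $\Gamma$-invariant. Atiyah's $L^2$-index theorem \cite{Ati} gives
\[
 \dim_\Gamma H^2_{w_\Omega}=\dim E\cdot\chi(M)=10\,\chi(M).
\]
Hence $\chi(M)\geq0$, with equality exactly when $H^2_{w_\Omega}=0$.

For general $w$, put $\psi=\log(w/w_\Omega)$. The weights $w_s=e^{s\psi}w_\Omega$, $0\leq s\leq1$, are admissible. Multiplication by $e^{s\psi/2}$ identifies the complex of $w_s$ with $L^2(\Omega)$ equipped with the differential $d_s=d-\frac s2\,d\psi\wedge$. Let $D_s$ be the operator $d_s+d_s^*$ from odd forms to even forms. Since $d\psi$ is bounded, the $D_s$ have a common domain and $\|D_s-D_{s'}\|\lesssim|s-s'|$. By the first paragraph each $D_s$ is bounded below, with cokernel $H^2_{w_s}$. The lower bound is uniform by continuity in $s$. By the method of continuity, $D_0$ is onto if and only if $D_1$ is.
\end{proof}

\section{Rigidity of half-spaces}\label{sec:half}

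A \emph{half-space} is a nonempty set of the form $U_\xi=\{x\in\Omega:\xi(x)>0\}$, with $\xi\in V^*$. We write $U'\Subset U_\xi$ if $\xi/\ell_0$ has a positive lower bound on $U'$. Since $\xi/\ell_0$ is Lipschitz, $U_\xi$ then contains a uniform neighbourhood of $U'$.

\begin{lemma}\label{lem:halfnorm}
Let $w$ be a standard weight and $U=U_\xi$ a half-space. There are a complete metric on $U$ and a fibre metric on $E$ whose $L^2$-norm $\|\cdot\|_U$ has the following properties.
\begin{enumerate}
\item The associated complex is exact in degrees $0$ and $1$, and its differentials have closed range.
\item On every $U'\Subset U$, the norm is equivalent to that of $L^2_w(U')$.
\item If $N$ is the $\rho$-neighbourhood of $U$, then $\|\cR\alpha\|_U\lesssim\|\alpha\|_{L^2_w(N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=u^\kappa\ell_0^{1-\kappa}$ and choose $0<\epsilon<1-\kappa$. On the cone $K$ over $U$ consider
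\[
 w'=w\,(\xi/\ell_0)^{1+\epsilon}=u^\kappa\,\xi^{1+\epsilon}\,\ell_0^{-\kappa-\epsilon}.
\]
The absolute values of the exponents add up to $1+2\kappa+2\epsilon<3$. The metric \eqref{eq:choice} satisfies $g\asymp g_\Omega+(d\log\xi)^2$, so it is complete on $K$. Let $\|\cdot\|_U$ be the norm \eqref{eq:norm} with weight $w'$. Proposition~\ref{prop:estimate} gives (1).

Put $t(x)=\xi(x)/|\xi|_x\in(0,1]$. Then $|d\log\xi|_x=1/t$, so $\det g\asymp t^{-2}\det g_\Omega$. Also $\xi/\ell_0\lesssim t$ by \eqref{eq:covectors}. On $U'\Subset U$ both $\xi/\ell_0$ and $t$ are bounded below, which gives (2). On all of $U$ we have $|\alpha|_g\lesssim|\alpha|_x$, and hence
\[
 \|\alpha\|_U^2\lesssim\int_U|\alpha|_w^2\;t^{\epsilon-1}\,d\Vol_h .
\]
The integral of $t^{\epsilon-1}$ over the part of a unit ball lying in $U$ is uniformly bounded. Indeed, after applying an element of $\Gamma$ and rescaling, the ball lies in a fixed compact set and $\xi$ has Euclidean norm one. There $t\asymp|\xi|$, and $|\xi|^{\epsilon-1}$ is uniformly integrable. Now (3) follows from \eqref{eq:sup} and Fubini's theorem.
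\end{proof}

\begin{proposition}\label{prop:half}
Let $U'\Subset U$ be half-spaces and $w$ a standard weight.
\begin{enumerate}
\item No nonzero constant $e\in E$ belongs to $L^2_w(U)$. Every closed one-form in $L^2_w(U)$ has a primitive on $U'$ that belongs to $L^2_w(U')$.
\item Let $\zeta$ be a closed $E^*$-valued form on $\Omega$, of degree $3$ or $4$, square-integrable for the invariant norm and vanishing outside $U'$. Then $\zeta=d\theta$, where $\theta$ is square-integrable and vanishes outside $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a half-space $U''$ with $U'\Subset U''\Subset U$, and take $\rho$ so small that $U$ contains the $\rho$-neighbourhood of $U''$. We apply Lemma~\ref{lem:halfnorm} to $U''$.

(1) Let $\beta\in L^2_w(U)$ be closed, of degree $0$ or $1$. On $U''$ we have $\beta=\cR\beta+d\cK\beta$. The form $\cR\beta$ is closed and has finite norm $\|\cdot\|_{U''}$. In degree $0$ it therefore vanishes. In degree $1$ it has a primitive of finite norm, whose restriction to $U'$ lies in $L^2_w(U')$.

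(2) Take $w=w_\Omega$, which is standard by Lemma~\ref{lem:tame}. Consider the functional $\Lambda(\beta)=\int\zeta\wedge\beta$ on $E$-valued forms of the complementary degree $q\leq1$. It is bounded for $\|\cdot\|_{U''}$ and vanishes on differentials of compactly supported forms. By completeness and exactness it vanishes on all closed forms of finite norm. Since $d$ has closed range, $|\Lambda(\beta)|\lesssim\|d\beta\|_{U''}$ on the domain of $d$.

Now let $\beta$ be smooth with compact support in $\Omega$. By \eqref{eq:homotopy} and $d\zeta=0$,
\[
 \Big|\int\zeta\wedge\beta\Big|\leq|\Lambda(\cR\beta)|+\Big|\int\zeta\wedge\cK d\beta\Big|\lesssim\|d\beta\|_{L^2(U)} .
\]
The Riesz representation theorem gives a square-integrable $\theta$ on $U$ with $\int\zeta\wedge\beta=\int_U\theta\wedge d\beta$ for all such $\beta$. Extended by zero, it satisfies $d\theta=\pm\zeta$.
\end{proof}

\begin{lemma}\label{lem:union}
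Let $O$ be a union of half-spaces and $w$ a standard weight. Every closed one-form $\beta\in L^2_w(O)$ is exact on $O$.
\end{lemma}

\begin{proof}
Let $U\subset O$ be a half-space. Primitives of $\beta$ on the convex set $U$ differ by constants. By Proposition~\ref{prop:half}(1), exactly one of them belongs to $L^2_w(U')$ for every half-space $U'\Subset U$. Call it $\sigma_U$.

Suppose that $U_{\xi_0},U_{\xi_1}\subset O$ intersect, and put $U_s=U_{(1-s)\xi_0+s\xi_1}$ for $0\leq s\leq1$. Then $U_0\cap U_1\subset U_s\subset U_0\cup U_1$. When $s'$ is close to $s$, some half-space $U'$ satisfies both $U'\Subset U_s$ and $U'\Subset U_{s'}$. On $U_s\cap U_{s'}$ the difference $\sigma_{U_s}-\sigma_{U_{s'}}$ is a constant belonging to $L^2_w(U')$, so it vanishes. Hence $\sigma_{U_0}=\sigma_{U_1}$ on $U_0\cap U_1$, and the $\sigma_U$ patch together.
\end{proof}

For an oriented convex subset $\Sigma$ of a projective subspace, $[\Sigma]$ denotes the current of integration over $\Sigma\cap\Omega$.

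\begin{proposition}[Linking criterion]\label{prop:linking}
Let $w$ be an admissible weight. Let $Y$ be a finite sum of currents $[D]\otimes e$, with $D$ three-dimensional and convex and $e\in E$. Suppose that $dY=\sum_i[\Sigma_i]\otimes e_i$ is a finite sum over two-dimensional convex sets, and that
\begin{equation}\label{eq:finite}
 \int_{\Sigma_i}|e_i|_w^2\,d\mathrm{Area}_h<\infty\qquad\text{for all }i .
\end{equation}
Let $\xi_1,\dots,\xi_k\in V^*$ be nonpositive on all the $\Sigma_i$. Suppose that, for every $\eta>0$, the weight $w$ is comparable to a standard weight on $O_\eta=\bigcup_j\{\xi_j>\eta\ell_0\}$. If some loop in $\bigcup_j\{\xi_j>0\}$ has nonzero intersection number with $Y$, then $\chi(M)>0$.
\end{proposition}

\begin{proof}
Choose $\eta$ so that the loop lies in $O_\eta$, and $\rho$ smaller than the distance from $O_\eta$ to the $\Sigma_i$. Put $z=dY$. Planar sets have uniformly bounded area in unit balls. So \eqref{eq:finite} and Cauchy--Schwarz show that the closed form $\cR z$ belongs to $L^2_w(\Omega)$.

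Suppose that $\chi(M)=0$. By Theorem~\ref{thm:weights}, $\cR z=d\beta$ with $\beta\in L^2_w(\Omega)$. By \eqref{eq:homotopy}, the current $\beta+\cK z-Y$ is closed on $\Omega$, hence exact. On $O_\eta$ both $\cR z$ and $\cK z$ vanish, and $\beta$ is exact there by Lemma~\ref{lem:union}. Thus $Y$ is exact on $O_\eta$, and its intersection number with the loop is zero. This is a contradiction.
\end{proof}

\section{Cones and triangles}\label{sec:cycles}

In this section and the next, $\Omega$ is irreducible and $\delta$ is the constant of Theorem~\ref{thm:cartan}. If a subspace $W$ meets $C$, then by Hahn--Banach every functional on $W$ that is nonnegative on $\overline C\cap W$ extends to an element of $\overline{C^*}$. We use this without further comment.

\subsection{Cones}
Suppose that a hyperplane $H=\ker\ell$ meets $C$ and that
\[
 \overline C\cap H=F\oplus\R_{\geq0}v ,
\]
where $F$ is a closed three-dimensional cone. We call $\Omega\cap\PP(H)$ a \emph{properly embedded cone} with base $\PP(F)$. If the base is a triangle, we call it a \emph{tetrahedron} of $\Omega$. For $y\in F$, let $I^F_y$ be the order interval of $y$ in $F$. Then
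\begin{equation}\label{eq:section}
 I_{y+tv}\cap H=I^F_y\oplus[-t,t]v .
\end{equation}

\begin{lemma}\label{lem:width}
Fix $o$ in the relative interior of $F$. Then $|\ell|_{o+tv}\lesssim\max(t^\delta,t^{1-\delta})$ for $t>0$.
\end{lemma}

\begin{proof}
Put $x=o+tv$. By \eqref{eq:fubini} and \eqref{eq:section}, $s_1\cdots s_5\asymp t\,|\ell|_x$. The section of $I_x$ by $\spn F$ does not depend on $t$, so the min--max principle gives $s_3\asymp1$. The section by $\R v$ is $[-t,t]v$.

If $t\leq1$, then $tI_{o+v}\subset I_x\subset I_{o+v}$. Hence $s_1\asymp s_2\asymp1$, $s_5\asymp t$ and $s_4\asymp|\ell|_x$. Inequality \eqref{eq:cartan} with $k=4$ gives $|\ell|_x\lesssim t^\delta$.

If $t\geq1$, then $I_{o+v}\subset I_x\subset tI_{o+v}$. Hence $s_4\asymp s_5\asymp1$, $s_1\asymp t$ and $s_2\asymp|\ell|_x$. Inequality \eqref{eq:cartan} with $k=2$ gives $|\ell|_x/t\lesssim t^{-\delta}$.
\end{proof}

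\begin{proposition}\label{prop:cone}
If $\Omega$ contains a properly embedded cone whose base is not a triangle, then $\chi(M)>0$.
\end{proposition}

\begin{proof}
A planar convex body is cut out by its tangent lines at $C^1$ boundary points. Since $\PP(F)$ is not a triangle, it has four such points $[p_1],\dots,[p_4]$ with distinct tangent lines. We take $p_i\in F$, order the points cyclically, and read indices modulo four. The open chord between any two of them lies in the interior of $\PP(F)$. Put $o=\frac14\sum p_i$.

Extend the tangent functionals to $\ell_i\in\overline{C^*}$ with $\ell_i(p_i)=\ell_i(v)=0$. Choose also $\ell_F\in\overline{C^*}$ vanishing on $F$, with $\ell_F(v)=1$. The four $\ell_i$ are linearly dependent on $\spn F$ and vanish on $v$. So there are constants $c_i$, not all zero, with $\sum c_i\,\ell\wedge\ell_i=0$.

Let $\Sigma_i$ be the projective triangle spanned by $o,p_i,v$. The $\Sigma_i$ cut $\Omega\cap\PP(H)$ into four convex sectors $D_j$, where $D_j$ lies between $\Sigma_j$ and $\Sigma_{j+1}$. Put
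\[
 Y=\sum_{j=1}^4[D_j]\otimes\sum_{i=1}^jc_i\,\ell\wedge\ell_i .
\]
With suitable orientations, $dY=\sum_i[\Sigma_i]\otimes c_i\,\ell\wedge\ell_i$.

Fix $0<\epsilon<\delta/2$ and take the standard weight
\[
 w=u^{1-\epsilon}\ell_0^{\epsilon},\qquad u=\Big(\ell_F^{-1}+\sum_i\ell_i^{-1}\Big)^{-1}.
\]
We check \eqref{eq:finite}. Parametrize $\Sigma_i$ by $x=y+tv$, where $y=so+(1-s)p_i$, $0<s\leq1$ and $t>0$. The section of $\Omega$ by the plane of $\Sigma_i$ is a triangle, so the area element is $\asymp ds\,dt/(st)$.

The interval $I^F_y$ contains $sI^F_o+(1-s)[-p_i,p_i]$, so its volume is $\gtrsim s^2$. By \eqref{eq:fubini} and \eqref{eq:section}, $\Vol(I_x)\gtrsim s^2t\,|\ell|_x$. By \eqref{eq:covectors}, $|\ell\wedge\ell_i|_x\lesssim s\,|\ell|_x$. Since a fixed multiple of $o+tv$ dominates $x$ in the order of $\overline C$, we have $|\ell|_x\lesssim|\ell|_{o+tv}$. Finally $u(x)\lesssim\min(s,t)$ and $\ell_0(x)\asymp1+t$. Lemma~\ref{lem:width} and \eqref{eq:constant} now give
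\[
 |\ell\wedge\ell_i|_w^2\lesssim\frac{|\ell|_x\,w(x)}{t}\lesssim
 \begin{cases}
 t^{\delta-1}\min(s,t)^{1-\epsilon}\leq s^{\epsilon}\,t^{\delta-2\epsilon},&t\leq1,\\
 s^{1-\epsilon}\,t^{\epsilon-\delta},&t\geq1 .
 \end{cases}
\]
This is integrable against $ds\,dt/(st)$.

For each $j$ choose $\xi_j\in V^*$ that vanishes on $p_j,p_{j+1},v$ and is negative on the other two $p_i$. The covectors $\xi_j$ and $\pm\ell$ are nonpositive on every $\Sigma_i$. The chord from $p_j$ to $p_{j+1}$ passes through the interior of $F$, so $\xi_j$ is positive at some interior point $y_j$ of $D_j$.

Choose $j$ with $c_{j+1}\neq0$. Take a loop that crosses $H$ transversally at $y_j$, runs in $\{\ell>0\}$, crosses $H$ transversally at $y_{j+1}$, and returns in $\{\ell<0\}$. It is covered by the half-spaces of $\xi_j$, $\xi_{j+1}$ and $\pm\ell$. Its intersection number with $Y$ is $\pm c_{j+1}\ell\wedge\ell_{j+1}\neq0$. Proposition~\ref{prop:linking} applies.
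\end{proof}

\subsection{Triangles}
A \emph{properly embedded triangle} is a section $T=\Omega\cap\PP(W)$, where $W$ is three-dimensional and meets $C$, and $\overline C\cap W$ is generated by three vectors $v_1,v_2,v_3$. There are $\ell_i\in\overline{C^*}$ with $\ell_i(v_j)=\delta_{ij}$. We call $T$ \emph{exposed} if these can be chosen so that $\overline C\cap\ker\ell_i\subset W$ for $i=1,2,3$.

\begin{proposition}\label{prop:triangle}
If $\Omega$ contains an exposed triangle, then $\chi(M)>0$.
\end{proposition}

\begin{proof}
Write $W=\ker\xi\cap\ker\xi'$ and $e=\xi\wedge\xi'$. Put $Y=[\{\xi=0,\ \xi'>0\}]\otimes e$, so that $dY=\pm[T]\otimes e$. Fix $0<\epsilon<\delta$ and take
\[
 w=u^{2-\epsilon}\ell_0^{\epsilon-1},\qquad u=(\ell_1^{-1}+\ell_2^{-1}+\ell_3^{-1})^{-1}.
\]
This weight is admissible, since the absolute values of the exponents add up to $3-2\epsilon$.

Let $x=\sum x_iv_i$ lie over $T$. By symmetry we may assume that $1=x_1\geq x_2\geq x_3$. Then $w(x)\lesssim x_3^{2-\epsilon}$ and $I_x\cap W=\bigoplus_i[-x_i,x_i]v_i$. We have $s_1\asymp1$, and the min--max principle gives $s_4\lesssim x_2$ and $s_5\lesssim x_3$. By \eqref{eq:fubini}, $|e|_x\asymp\Vol(I_x)/(x_2x_3)$. Using \eqref{eq:constant}, and then \eqref{eq:cartan} with $k=3$, we get
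\[
 |e|_w^2\asymp\frac{s_2s_3s_4s_5\,w(x)}{x_2^2x_3^2}\lesssim\frac{s_2s_3s_5}{s_4}\,x_3^{-\epsilon}\lesssim x_3^{\delta-\epsilon}.
\]
The area element is $\asymp dx_2\,dx_3/(x_2x_3)$, so \eqref{eq:finite} holds.

We use the four covectors $\pm\xi$, $\pm\xi'$, which vanish on $T$. The closure of $O_\eta$ in $\overline\Omega$ misses $\PP(W)$. Since $T$ is exposed, $\ell_i\asymp\ell_0$ on $O_\eta$. Hence $w$ is comparable there to the standard weight $\ell_0$. A small loop around $T$ has intersection number $\pm e$ with $Y$, and Proposition~\ref{prop:linking} applies.
\end{proof}

\section{Boundary segments}\label{sec:faces}

We begin with a form of Benz\'ecri's rescaling lemma \cite{Bz}.

\begin{lemma}\label{lem:blowup}
Let $F$ be a nonzero proper closed face of $\overline C$, let $y$ be in its relative interior, and fix $x_*\in C$. Suppose that $t_k\to0^+$, $\gamma_k\in\R_{>0}\Gamma$, and $\gamma_k(y+t_kx_*)\to x_\infty\in C$. Then some linear section of $\overline C$ through $x_\infty$ is isomorphic to $F\oplus\R_{\geq0}$. In particular, $\Omega$ and $\Omega^*$ have no $3$-faces.
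\end{lemma}

\begin{proof}
Every vector of $F$ is dominated by a multiple of $y$. So, along a subsequence, $\gamma_k|_{\spn F}$ converges to a linear map $A$ with $A(F)\subset\overline C$, and $t_k\gamma_kx_*$ converges to some $v\in\overline C$. We have $x_\infty=Ay+v$.

For $\lambda\in\overline{C^*}$, the covectors $\lambda\circ\gamma_k^{-1}$ are bounded, because their values at $\gamma_k(y+t_kx_*)$ are. Any limit $\lambda_\infty\in\overline{C^*}$ satisfies $\lambda_\infty\circ A=\lambda|_{\spn F}$ and $\lambda_\infty(v)=0$. If $\lambda\neq0$ vanishes on $F$, the same argument applies to $t_k^{-1}\lambda\circ\gamma_k^{-1}$. It yields an element of $\overline{C^*}$ that vanishes on the image of $A$ and is positive on $v$. It follows that $(y',t)\mapsto Ay'+tv$ is injective on $\spn F\oplus\R$, and that the preimage of $\overline C$ is $F\oplus\R_{\geq0}$.

By cocompactness, every sequence $t_k\to0^+$ has a subsequence for which such $\gamma_k$ exist. A $3$-face would therefore make $C$ reducible. The same applies to $C^*$.
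\end{proof}

Let $\Theta=\Omega\cap\PP(\ker\xi)$ be a tetrahedron with vertices $v_1,\dots,v_4\in\overline C$. Choose $\ell_i\in\overline{C^*}$ with $\ell_i(v_j)=\delta_{ij}$, and let $b\in V$ be the vector with $\ell_i(b)=0$ for all $i$ and $\xi(b)=1$. The section of $\overline{C^*}$ by $b^\perp$ is generated by the $\ell_i$, and it meets $C^*$ because $\Omega^*$ has no $3$-face. So it defines a tetrahedron $\Theta^*$ of $\Omega^*$. By symmetry, every tetrahedron of $\Omega^*$ arises in this way.

The discreteness statement in the next lemma is due to Bobb \cite[Theorem~5.2]{Bob}. We include a proof.

\begin{lemma}\label{lem:tetra}
\leavevmode
\begin{enumerate}
\item If $y\in\overline C$ and $\lambda\in\overline{C^*}$ are nonzero and $\lambda(y)=0$, then $\xi(y)$ and $\lambda(b)$ either both vanish or have opposite signs.
\item A segment of $\partial\Omega$ that meets $\partial\Theta$ is contained in it. Distinct tetrahedra have disjoint closures.
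\item The tetrahedra form a locally finite family, and their mutual distances have a positive lower bound.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expanding in the dual bases $(v_i,b)$ and $(\ell_i,\xi)$ gives
\[
 0=\lambda(y)=\sum_i\lambda(v_i)\ell_i(y)+\lambda(b)\xi(y).
\]
The numbers $\lambda(v_i)$ are nonnegative and not all zero, and the same holds for the $\ell_i(y)$. Since there are no $3$-faces, $\overline C\cap\ker\ell_i\subset\ker\xi$. So if $\xi(y)\neq0$, all the $\ell_i(y)$ are positive, and $\lambda(b)\xi(y)<0$. The dual argument gives the same inequality if $\lambda(b)\neq0$.

(2) The segment lies in a supporting hyperplane $\ker\lambda$. By (1), $\lambda(b)=0$, and by (1) again $\xi$ vanishes on the whole segment. If the closure of a tetrahedron $\Theta'$ meets $\overline\Theta$, then $\ker\xi$ meets $\partial\Theta'$. Any two points of $\partial\Theta'$ are joined by a chain of boundary segments, so $\Theta'=\Theta$.

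(3) Two sequences at bounded Hilbert distance that converge to $\partial\Omega$ have their limits in the same open face. By (2), we obtain:
\begin{equation}\label{eq:ray}
 \text{a ray staying at bounded distance from $\Theta$ ends in $\partial\Theta$.}
\end{equation}
Every sequence of tetrahedra meeting a fixed compact set has a subsequence converging to a tetrahedron. Suppose that $\Theta_k\to\Theta$ with $\Theta_k\neq\Theta$. Choose $x_k\in\Theta_k$ converging to a point of $\Theta$. By (2) and \eqref{eq:ray}, a ray of $\Theta_k$ issuing from $x_k$ has a first point $x_k'$ at distance $1$ from $\Theta$. The length of $[x_k,x_k']$ tends to infinity.

Move $x_k'$ into a compact set by $\Gamma$ and pass to the limit. We obtain tetrahedra $\Theta'$ and $\Theta''$, a point of $\Theta'$ at distance $1$ from $\Theta''$, and a ray of $\Theta'$ staying within distance $1$ of $\Theta''$. This contradicts (2) and \eqref{eq:ray}. So the family is locally finite, and the lower bound follows from cocompactness.
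\end{proof}

\begin{proposition}\label{prop:segments}
Suppose that $\chi(M)=0$, and let $y\in\partial\Omega$ lie on the boundary of no tetrahedron. Then $y$ has a unique supporting hyperplane, and this hyperplane meets $\overline\Omega$ only at $y$.
\end{proposition}

\begin{proof}
We first show that every nontrivial segment of $\partial\Omega$ lies in the boundary of a tetrahedron. Otherwise, by Lemma~\ref{lem:tetra}(2), some $1$-face or $2$-face $\PP(F)$ has an interior point $y'$ on no such boundary. Consider a ray ending at $y'$. If its distance from the union of the tetrahedra tended to zero, it would eventually stay close to a single one, by Lemma~\ref{lem:tetra}(3). This contradicts \eqref{eq:ray}. So Lemma~\ref{lem:blowup} gives a section isomorphic to $F\oplus\R_{\geq0}$ through a point $x_\infty$ that lies in no tetrahedron.

If $\PP(F)$ is a $2$-face, this section is a properly embedded cone and is not a tetrahedron. This contradicts Proposition~\ref{prop:cone}. Thus every $2$-face lies in the boundary of a tetrahedron.

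If $\PP(F)$ is a $1$-face, the section is a properly embedded triangle $T$ contained in no tetrahedron. By Proposition~\ref{prop:triangle} it is not exposed, so one of its edges lies in a $2$-face. Then $\partial T$ meets the boundary of a tetrahedron $\Theta$, and Lemma~\ref{lem:tetra}(2) gives $T\subset\Theta$. This is again a contradiction.

Hence every supporting hyperplane at $y$ meets $\overline\Omega$ only at $y$. The same argument applies to $\Omega^*$. Two distinct supporting hyperplanes at $y$ would span a segment of $\partial\Omega^*$, which would lie in some $\partial\Theta^*$. Lemma~\ref{lem:tetra}(1) would then give $y\in\partial\Theta$.
\end{proof}

\section{Collapsing the boundary}\label{sec:collapse}

We now use only the invariant weight. For an open set $O\subset\overline\Omega$, let $\cL^q(O)$ be the space of $E$-valued $q$-forms $\alpha$ on $O\cap\Omega$ such that $\alpha$ and $d\alpha$ are square-integrable near each point of $O$. Smooth functions on $\RP^4$ have bounded gradient for $h$, by \eqref{eq:covectors}. So $\cL$ is a complex of soft sheaves on $\overline\Omega$. Over $\Omega$ it is a resolution of the constant sheaf $E$, and $\cL(\overline\Omega)$ computes $H^*_{w_\Omega}$.

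For a closed set $B$, we write $\cL(B)$ for the complex of germs along $B$. Softness gives an exact sequence
\begin{equation}\label{eq:exact}
 0\to\Gamma_c(B\cap\Omega;\cL)\to\cL(B)\to\cL(B\cap\partial\Omega)\to0 ,
\end{equation}
whose first term computes $H_c^*(B\cap\Omega;E)$. We refer to \cite[Chapter~II]{God} for the facts on soft sheaves used here. Identifying $\Omega$ with $\Omega^*$ by $\nu$, the same forms define a complex of sheaves $\cL'$ on $\overline{\Omega^*}$.

\begin{lemma}\label{lem:caps}
Let $B=\{y\in\partial\Omega:\xi(y)\geq0\}$ and $B^*=\{\lambda\in\partial\Omega^*:\lambda(b)\leq0\}$ be nonempty proper subsets, where $\xi\in V^*$ and $b\in V$.
\begin{enumerate}
\item The complex $\cL(B)$ is exact in degrees $0$ and $1$.
\item If $\chi(M)=0$, the complex $\cL'(B^*)$ is exact in degrees $q\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat B=\{\xi\geq0\}\cap\overline\Omega$. The set $\hat B\cap\Omega$ is empty or homeomorphic to $\R^3\times[0,\infty)$, so it has no compactly supported cohomology. By \eqref{eq:exact} we may replace $B$ by $\hat B$. Likewise we may replace $B^*$ by $\hat B^*=\{\lambda(b)\leq0\}\cap\overline{\Omega^*}$.

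(1) The sets $\{\xi>-\eta\ell_0\}$, $\eta>0$, form a basis of neighbourhoods of $\hat B$. The claim follows from Proposition~\ref{prop:half}(1).

(2) Fix $v_0\in C$. Let $\alpha$ be a closed germ of degree $q\geq2$ along $\hat B^*$. Multiply it by a smooth cutoff function $\varphi$ equal to one near $\hat B^*$. For some $\eta>0$, the form $\zeta=d(\varphi\alpha)$ vanishes outside $\{\lambda(b)>2\eta\lambda(v_0)\}$. It is closed and has degree at least three.

Apply Proposition~\ref{prop:half}(2) to the domain $\Omega^*$. Its coefficient space is $\Lambda^2V$, whose dual is $E$. We get $\zeta=d\theta$, with $\theta$ square-integrable and vanishing outside $\{\lambda(b)>\eta\lambda(v_0)\}$. The form $\varphi\alpha-\theta$ is closed and square-integrable on the whole domain. By Theorem~\ref{thm:weights} it has a square-integrable primitive. It equals $\alpha$ near $\hat B^*$, so the germ $\alpha$ is exact.
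\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Omega$ is reducible, a finite cover of $M$ carries a nowhere vanishing vector field, obtained by rescaling the factors of $C$. So $\chi(M)=0$; see \cite[Fact~2.15]{LMR}. By Theorem~\ref{thm:weights}, it remains to derive a contradiction when $\Omega$ is irreducible and $\chi(M)=0$.

\smallskip
\emph{A decomposition of the boundary.}
Choose $x_*\in\Omega$ in no tetrahedron. For each tetrahedron $\Theta=\Omega\cap\PP(\ker\xi)$, fix the sign of $\xi$ so that $\xi(x_*)<0$, and put $\hat B_\Theta=\{\xi\geq0\}\cap\overline\Omega$. Since the closed tetrahedra are pairwise disjoint, any two of these convex sets are nested or disjoint. By local finiteness, each is contained in a maximal one.

Partition $\partial\Omega$ into \emph{classes}: the sets $\hat B_\Theta\cap\partial\Omega$ with $\hat B_\Theta$ maximal, and the remaining single points. We claim that the resulting equivalence relation is closed. Let $y_k\to y$ and $y_k'\to y'$, with $y_k$ equivalent to $y_k'$. After passing to a subsequence, the only case to consider is that $y_k,y_k'\in\hat B_{\Theta_k}$ with the $\Theta_k$ distinct.

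A segment from $x_*$ to a point of $\hat B_{\Theta_k}$ meets $\overline{\Theta_k}$. So, by local finiteness, the sets $\hat B_{\Theta_k}$ leave every compact subset of $\Omega$. Hence $[y,y']\subset\partial\Omega$. By Proposition~\ref{prop:segments} and Lemma~\ref{lem:tetra}(2), either $y=y'$ or both points lie on the boundary of one tetrahedron. They are equivalent in either case. Thus the quotient $Q$ is a compact Hausdorff space. Let $\pi\colon\partial\Omega\to Q$ be the projection.

\smallskip
\emph{Exactness along each class.}
Every class has the form $B=\{y\in\partial\Omega:\xi(y)\geq0\}$, and there is $b\in V$ such that
\begin{equation}\label{eq:match}
 \xi(y)\geq0\iff\lambda(b)\leq0\qquad
 \text{for all }y\in\partial\Omega,\ \lambda\in\partial\Omega^*\text{ with }\lambda(y)=0 .
\end{equation}
For the class of a tetrahedron this is Lemma~\ref{lem:tetra}(1). For a class consisting of one point $y_0$, take $b=y_0$, let $-\xi$ be its supporting covector, and apply Proposition~\ref{prop:segments}.

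Let $B^*=\{\lambda\in\partial\Omega^*:\lambda(b)\leq0\}$. By \eqref{eq:incident} and \eqref{eq:match}, a sequence in $\Omega$ accumulates only on $B$ if and only if its image under $\nu$ accumulates only on $B^*$. So the neighbourhoods of $B$ and of $B^*$ induce the same filter on $\Omega$, and $\cL(B)=\cL'(B^*)$. By Lemma~\ref{lem:caps}, this complex is exact in all degrees.

\smallskip
\emph{Conclusion.}
The direct image $\pi_*(\cL|_{\partial\Omega})$ is a bounded complex of soft sheaves on $Q$. Its stalks are the complexes $\cL(B)$, which are exact. So its complex of global sections, $\cL(\partial\Omega)$, is exact. The sequence \eqref{eq:exact} for $\overline\Omega$ now gives
\[
 H^4_{w_\Omega}\cong H^4_c(\Omega;E)\cong E\neq0 .
\]
This contradicts Theorem~\ref{thm:weights}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By \cite[Theorem~1.2]{BFR}, a closed convex projective $n$-manifold satisfies $|\chi(M)|\leq\frac{n+2}{4}\|M\|$. If $M$ is irreducible of dimension four, Theorem~\ref{thm:main} gives $\|M\|\geq\frac23\chi(M)\geq\frac23$. If $M$ is reducible, then $\chi(M)=0$, and $\|M\|=0$ by \cite[Corollary~C]{TamB}.
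\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geography}]
The Euler characteristic of a closed orientable convex projective four-manifold is even, and every positive even integer occurs \cite[Theorem~1.3 and Section~2]{RSS}. By Theorem~\ref{thm:main}, the positive values are exactly those of the irreducible manifolds. A connected $k$-sheeted cover $M'$ of such a manifold has $2k\leq\chi(M')\leq2+b_2(M')$. In particular $\chi(M')\neq0$, so $M'$ does not fibre over the circle.
\end{proof}

\end{document}
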